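# The complexity of simulating quadratic BSDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the cost of solving high-dimensional Markovian backward stochastic differential equations (BSDEs) whose terminal condition is bounded and whose generator grows quadratically in $z$. The forward diffusion may be degenerate. Let $\varepsilon$ be the accuracy, and let $D$ bound the dimension and the spatial Lipschitz constants of the terminal condition and of the generator. We construct a nested Monte Carlo scheme whose cost is polynomial in $D$ for each $\varepsilon$, with no convexity or smallness assumption. For generators with a Lipschitz gradient, the cost is $\varepsilon^{-25}D^{O(\log\log(1/\varepsilon))}$. We then prove that this order is exact: for $D\ge1/\varepsilon$, every generator $f(z)$ that is not linearized by the Cole–Hopf transform requires $D^{c\log\log(1/\varepsilon)}$ evaluations of the terminal condition. A generator $f(z)$ therefore admits an algorithm of polynomial cost if and only if it is of Cole–Hopf type.

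## 1. Introduction

We ask how much computation is needed to solve

$$X_t=\int_0^t b(X_s)\,ds+\int_0^t\sigma(X_s)\,dW_s,\tag{1.1}$$

$$Y_t=g(X_T)+\int_t^T f(X_s,Y_s,Z_s)\,ds-\int_t^T Z_s\cdot dW_s,\tag{1.2}$$

when $f$ has quadratic growth in $z$ and the dimension is large. Here $W$ is a Brownian motion in $\mathbb R^m$, $X$ takes values in $\mathbb R^d$ and $Y$ is scalar. These equations describe exponential utility maximization, risk-sensitive control and viscous Hamilton–Jacobi equations.

We fix $T>0$ and $L\ge1$, and we measure the size of a problem by a number $D\ge16$. Vectors carry the Euclidean norm and matrices the Frobenius norm.

**Assumption (H1).**

(i) $d,m\le D$, the functions $b,\sigma$ are $L$-Lipschitz, and $|b(0)|+|\sigma(0)|\le D$.

(ii) $|g|\le L$ and $g$ is $D$-Lipschitz.

(iii) $|f(x,0,0)|\le L$ and

$$|f(x,y,z)-f(x,y',z')|\le L|y-y'|+L(1+|z|+|z'|)|z-z'|,$$

$$|f(x,y,z)-f(x',y,z)|\le D(1+|y|+|z|^2)|x-x'|.$$

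This contains the setting of Chassagneux and Richou [5]. In particular, $\sigma$ may be unbounded and degenerate. Our sharpest upper bound uses one more condition.

**Assumption (H2).** For each $x$, the function $f(x,\cdot,\cdot)$ has an $L$-Lipschitz gradient.

The exponential utility generators of [10] with a closed convex constraint satisfy (H2).

The *cost* of an algorithm is its worst-case number of elementary operations on real numbers, Gaussian draws and evaluations of $b,\sigma,g,f$. Under (H2), it may also evaluate $\nabla_{(y,z)}f$.

### 1.1. Known results on the cost of solving BSDEs

The time discretization of Lipschitz BSDEs was analysed in [3, 22], and that of quadratic BSDEs in [13, 20, 5]. Using linearization and BMO martingales, Chassagneux and Richou [5] reach every order below $1/2$. They compute conditional expectations on a spatial grid, so the cost of their algorithm is exponential in $d$.

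One family of quadratic equations is easy in every dimension. We say that $f$ is of *Cole–Hopf type* if

$$f(z)=\tfrac a2|z|^2+\theta\cdot z+c,\qquad a,c\in\mathbb R,\quad\theta\in\mathbb R^m.$$

For $a\ne0$ we then have

$$e^{a(Y_0-cT)}=\mathbb E\big[e^{\theta\cdot W_T-|\theta|^2T/2}e^{ag(X_T)}\big],$$

and for $a=0$ the equation is linear; see [14] for the numerical use of this transform. The Euler scheme and plain Monte Carlo give $Y_0$ with accuracy $\varepsilon$ at cost $O(D^6\varepsilon^{-4})$.

Multilevel Picard methods have polynomial cost for semilinear heat equations with a Lipschitz nonlinearity that does not involve the gradient [12]. Gradient dependence is treated in [11, 18]. There the diffusion is uniformly elliptic, and the Lipschitz constants of the nonlinearity in the coordinates of the gradient have a bounded sum. These results give no useful bound under (H1). After truncation, the Lipschitz constant of $f$ is a power of $D$, and it enters the estimates exponentially. Branching methods [9] need a polynomial nonlinearity and a smallness condition. Deep learning solvers [8] work well in experiments but come with no bound on the cost of training.

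To our knowledge, no algorithm with cost subexponential in $D$ was available for quadratic BSDEs under (H1). Nor was it known whether the Cole–Hopf case is an exception.

### 1.2. Main results of the paper

A time step is called *dyadic* if it equals $T2^{-k}$ for an integer $k\ge0$. Fix a radius $R\ge D$ and a dyadic step $h_*$. Let $b_R,\sigma_R$ be the compositions of $b,\sigma$ with the projection onto the centred ball of radius $R$. We use the Euler scheme

$$\bar X_0=0,\qquad\bar X_{t+h_*}=\bar X_t+b_R(\bar X_t)h_*+\sigma_R(\bar X_t)(W_{t+h_*}-W_t),\tag{1.3}$$

kept constant between multiples of $h_*$. We also fix a compact convex set $\mathcal K\subset\mathbb R\times\mathbb R^m$, with projection $P$.

**Definition 1.1.** A *nested scheme* of depth $J$ consists of $\bar X$ and of $\mathcal K$-valued step processes $\Theta^j=(\mathsf Y^j,\mathsf Z^j)$, $1\le j\le J$. Write $S^j=(\bar X,\Theta^1,\dots,\Theta^j)$. Level $j$ is specified by a dyadic step $h_j\ge h_*$, a sample size $M_j$, and bounded functions $a,\beta,\gamma$ of the state $S^{j-1}$, with values in $\mathbb R,\mathbb R,\mathbb R^m$.

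The process $\Theta^j$ is constant between multiples of $h_j$. At such a multiple $t<T$, once $S^{j-1}_t$ is known, it is updated with fresh random numbers as follows.

(i) Run $M_j$ independent copies of the scheme of depth $j-1$ from time $t$ and state $S^{j-1}_t$. In each copy, drive (1.3) by $\tilde W+\int\gamma_s\,ds$, where $\tilde W$ is a new Brownian motion, and compute

$$\Pi_t=e^{\int_t^T\beta_u\,du}g(\bar X_T)+\int_t^Te^{\int_t^s\beta_u\,du}a_s\,ds.\tag{1.4}$$

(ii) Average the vectors $\Pi_t\,\big(1,(\tilde W_{t+h_j}-\tilde W_t)/h_j\big)$ over the copies, and let $\Theta^j_t$ be the projection of this average onto $\mathcal K$.

Each level thus solves a linear BSDE whose coefficients come from the lower levels. For $0<\varepsilon\le1/16$ we set

$$\ell=\log\log\min(D,1/\varepsilon).$$

**Theorem 1.1.** *Assume (H1). There is a nested scheme such that*

$$\mathbb E\Big[|Y_0-\mathsf Y^J_0|^2+\int_0^T\big(|Y_t-\mathsf Y^J_t|^2+|Z_t-\mathsf Z^J_t|^2\big)dt\Big]\le\varepsilon^2,\tag{1.5}$$

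*and whose cost is at most*

(i) *$(D/\varepsilon)^{C\log(1/\varepsilon)}$ in general;*

(ii) *$\varepsilon^{-25}D^{C+74\ell}$ if (H2) holds.*

*The constant $C$ depends only on $L$ and $T$. The numerical parameters of the scheme depend only on $L,T,D,\varepsilon$.*

Next, fix $m$ and a generator $f:\mathbb R^m\to\mathbb R$ that depends only on $z$ and satisfies (H1)(iii). Let $\mathrm{comp}_f(\varepsilon,D)$ be the least cost of a randomized algorithm that returns $Y_0$ with root mean square error at most $\varepsilon$, for all $b,\sigma,g$ satisfying (H1).

**Theorem 1.2.** *Suppose that $f$ is not of Cole–Hopf type. If $\min(D,1/\varepsilon)$ is large enough, depending on $f,L,T$, then*

$$\mathrm{comp}_f(\varepsilon,D)\ge D^{\ell/7200}.$$

*This holds even if $b,\sigma,f$ are known in advance and only the evaluations of $g$ are counted.*

Together with the Cole–Hopf formula, the two theorems give a classification.

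**Corollary 1.1.** *The function $\mathrm{comp}_f$ is bounded by a polynomial in $D$ and $1/\varepsilon$ if and only if $f$ is of Cole–Hopf type. For every other $f$ satisfying (H2),*

$$\log\mathrm{comp}_f(\varepsilon,D)\asymp\log D\cdot\log\log(1/\varepsilon)$$

*for small $\varepsilon$ and all $D\ge1/\varepsilon$, with absolute implied constants.*

For example, $f(z_1,z_2)=z_2^2/2$ gives the exponential indifference price in a market where only the first of two Brownian motions is traded. Its complexity is $D^{\Theta(\log\log(1/\varepsilon))}$.

The iterated logarithm comes from a squaring in both theorems. In the upper bound, one level is a Newton step and squares the error in the BMO norm. In the lower bound, one short time block turns many hidden bits of amplitude $\delta$ into one bit of amplitude roughly $\delta^2$. Each level and each block multiplies the cost by a power of $D$.

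We have not optimized the exponents, and we make no claim about practical efficiency. The hard instances have a degenerate $\sigma$ and represent discretely monitored path-dependent payoffs. Theorem 1.2 does not exclude polynomial algorithms on smaller classes of diffusions.

Several ingredients are borrowed. Linearization with BMO estimates is used as in [4, 5, 10]. Reaching large data in finitely many small steps is in the spirit of [21]. For convex generators, Newton's method is policy iteration; see [19, 16], and [1] for its implementation by nested simulation in optimal stopping. The recursive form of our lower bound resembles recursive Fourier sampling [2], and its proof uses the composition theorem of [7].

Section 2 collects dimension-free estimates. Section 3 proves Theorem 1.1 and Section 4 proves Theorem 1.2. The Appendix contains a coupling lemma.

## 2. Preliminary results

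In Sections 2 and 3, the constants $C,C_0,C_1,\dots$ depend only on $L$ and $T$. The filtration at time $t$ is generated by $W$ and by the random numbers used in the updates up to and including time $t$. We write $\mathbb E_t$ for the corresponding conditional expectation. Since these random numbers are independent of $W$, they do not affect conditional expectations of Brownian functionals.

### 2.1. BMO estimates and stability

For a progressively measurable process $H$, set

$$\|H\|^2=\sup_{t\le T}\Big\|\mathbb E_t\int_t^T|H_s|^2ds\Big\|_\infty.$$

We write $\|H\|_{\mathbb Q}$ for the same norm under a probability $\mathbb Q$. We need two facts from [15]. The first is the energy inequality

$$\mathbb E_t\Big[\Big(\int_t^T|H_s|^2ds\Big)^k\Big]\le k!\,\|H\|^{2k},\qquad k\ge1.\tag{2.1}$$

The second is the reverse Hölder inequality. If $\|\gamma\|\le A$, then the stochastic exponential $\rho$ of $\int\gamma\cdot dW$ is a martingale and $\mathbb E_t[(\rho_T/\rho_t)^p]\le C_A$, where $p>1$ and $C_A$ depend only on $A$.

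For $d\mathbb Q=\rho_T\,d\mathbb P$, these facts and Hölder's inequality give

$$C_A^{-1}\|H\|\le\|H\|_{\mathbb Q}\le C_A\|H\|.\tag{2.2}$$

The left inequality follows from the right one by exchanging $\mathbb P$ and $\mathbb Q$.

Let $X$ be any càdlàg process adapted to $W$, and let $\lambda\in[0,1]$. Equation (1.2) with generator $\lambda f$ has a unique bounded solution, and

$$|Y|\le C,\qquad\|Z\|\le C;\tag{2.3}$$

see [17, 4]. These bounds use only $|g|\le L$ and $|f|\le2L(1+|y|+|z|^2)$, so they do not depend on the dimension.

**Lemma 2.1.** *Let $(Y,Z)$ and $(Y',Z')$ correspond to $(X,\lambda)$ and $(X',\lambda')$. Put $\Delta_t=|\lambda-\lambda'|+D\sup_{s\ge t}|X_s-X'_s|$. For some $q\ge4$ depending only on $L,T$,*

$$\mathbb E_t\Big[\sup_{s\ge t}|Y_s-Y'_s|^2+\int_t^T|Z_s-Z'_s|^2ds\Big]\le C\,\mathbb E_t[\Delta_t^q]^{2/q}.$$

*Proof.* The difference $(y,z)$ solves a BSDE with generator $\beta y+\gamma\cdot z+r$, where, on $[t,T]$,

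$$|\beta|\le L,\qquad|\gamma|\le L(1+|Z|+|Z'|),\qquad|r|\le C\Delta_t(1+|Z'|^2),\qquad|y_T|\le\Delta_t.$$

Girsanov's theorem, the reverse Hölder inequality and (2.1) give $|y_s|\le C\,\mathbb E_s[\Delta_t^{q/2}]^{2/q}$ for $s\ge t$ and $q$ large. By Doob's inequality, $\mathbb E_t\sup_{s\ge t}|y_s|^q\le C\,\mathbb E_t\Delta_t^q$.

Itô's formula for $y^2$ and Young's inequality then yield

$$\mathbb E_t\int_t^T|z|^2ds\le C\,\mathbb E_t\Big[\big(\sup_{s\ge t}|y_s|^2+\Delta_t^2\big)\Big(1+\int_t^T(|Z|^2+|Z'|^2)ds\Big)\Big].$$

We conclude by the Cauchy–Schwarz inequality and (2.1). ∎

### 2.2. Approximation of the forward process

Let $U^\lambda=(Y^\lambda,Z^\lambda)$ solve (1.2) with forward process $\bar X$ and generator $\lambda f$. By Lemma 2.1,

$$\|U^\lambda-U^{\lambda'}\|\le C_2|\lambda-\lambda'|.\tag{2.4}$$

**Lemma 2.2.** *Choose $R=D\exp\big(C\sqrt{\log(D/\varepsilon)}\big)$ with a suitable $C$, and put $B=DR$. The solution of (1.1)–(1.2) satisfies*

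$$\mathbb E\Big[\sup_t|Y_t-Y^1_t|^2+\int_0^T|Z_t-Z^1_t|^2dt\Big]\le C\big(\varepsilon+Bh_*^{1/4}\big)^2.$$

*Proof.* For $p\ge2$, Itô's formula shows that $e^{-Cp^2t}(D^2+|X_t|^2)^{p/2}$ is a supermartingale. Hence $\mathbb P(\sup|X|\ge R)\le e^{-p^2}$ if $R=De^{Cp}$ with $C$ large enough. We take $p^2=4q\log(D/\varepsilon)$.

Let $X^R$ solve (1.1) with coefficients $b_R,\sigma_R$. It agrees with $X$ on $\{\sup|X|<R\}$. The suprema of both processes have $L^{2q}$ norms at most $CD$. Therefore

$$\big\|\sup|X-X^R|\big\|_{L^q}\le CD(\varepsilon/D)^2.$$

Since $|b_R|+|\sigma_R|\le CR$, the continuous Euler scheme for $X^R$ has uniform $L^q$ error at most $CRh_*^{1/2}$. Freezing it between grid times adds at most $CRh_*^{1/2-1/q}$. These estimates follow from Gronwall's lemma and the Burkholder–Davis–Gundy inequality, whose constants are dimension-free. Lemma 2.1 completes the proof. ∎

We keep these values of $R$ and $B$ until the end of Section 3.

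### 2.3. Regularity

We need a weak form of Zhang's path regularity [22], with constants that are polynomial in $B$.

**Lemma 2.3.** *We have $|Y^\lambda|\le C_0$ and $|Z^\lambda|\le C_0B$. Let $h\ge h_*$ be dyadic, let $t_i=ih$, and let $\bar Y=Y^\lambda_{t_i}$ on $[t_i,t_{i+1})$. There is an adapted process $\bar Z$, constant on these intervals, such that*

$$\|Y^\lambda-\bar Y\|+\|Z^\lambda-\bar Z\|\le CB^2h^{1/4}.$$

*Proof.* We drop the index $\lambda$.

1. At multiples of $h_*$ we have $Y_t=u(t,\bar X_t)$. Applying Lemma 2.1 to two Euler schemes started at time $t$ shows that $u(t,\cdot)$ is $CD$-Lipschitz.

On one Euler step, conditionally on the past, the generator is deterministic and the terminal value is a $CB$-Lipschitz function of the Brownian increment. For such an equation, $|Z|$ is at most $e^{LT}$ times this Lipschitz constant [6, Theorem 2.2, applied in each direction]. Thus $|Z|\le C_0B$ and $|f(\bar X,Y,Z)|\le CB^2$. The estimate for $Y-\bar Y$ follows.

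2. Choose a dyadic $H\ge h$ of order $h^{1/2}$, and consider a block $[s,s+H]$ of the grid of step $H$. Conditionally on the past at time $s$, the function

$$\phi(w)=u\big(s+H,\bar X_s+\sigma_R(\bar X_s)w\big)$$

is $CB$-Lipschitz. The integrand in the martingale representation of $\phi(W_{s+H}-W_s)$ is

$$Z'_t=\mathbb E_t[\nabla\phi(W_{s+H}-W_s)].$$

It is itself a martingale, bounded by $CB$.

The conditional $L^2$ distance between $\bar X_{s+H}$ and $\bar X_s+\sigma_R(\bar X_s)(W_{s+H}-W_s)$ is at most $CRH$. Hence

$$\mathbb E_s\int_s^{s+H}|Z-Z'|^2dt=\mathrm{Var}_s\Big(Y_{s+H}-\phi(W_{s+H}-W_s)+\lambda\int_s^{s+H}f\,dt\Big)\le CB^4H^2.$$

Set $\bar Z=Z'_{t_i}$ on $[t_i,t_{i+1})$. By orthogonality of martingale increments,

$$\mathbb E_s\int_s^{s+H}|Z'-\bar Z|^2dt\le CB^2h.$$

From any starting time, the current block contributes at most $CB^2H$. Summing over the later blocks gives

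$$\|Z-\bar Z\|^2\le C(B^4H+B^2h/H)\le CB^4h^{1/2}.\qquad∎$$

From now on, $\mathcal K=\{|y|\le C_0,\ |z|\le C_0B\}$. Every $U^\lambda$ takes its values in $\mathcal K$.

## 3. Convergence analysis of the nested scheme

### 3.1. Sampling error and cost of one level

Consider level $j$, and write $h=h_j$, $M=M_j$ and $t_i=ih$. Evaluate $a,\beta,\gamma$ and (1.4) along the main trajectory, which is driven by $W$. Let $\mathbb Q$ have as density the stochastic exponential of $\int\gamma\cdot dW$. Put $W^{\mathbb Q}=W-\int\gamma\,ds$ and $\Delta_iW^{\mathbb Q}=W^{\mathbb Q}_{t_{i+1}}-W^{\mathbb Q}_{t_i}$.

Under $\mathbb Q$, the process $W^{\mathbb Q}$ is a Brownian motion, and the random numbers of each update remain fresh. Each copy in Definition 1.1 therefore has the conditional $\mathbb Q$-law of the future of $S^{j-1}$. So the average computed at time $t_i$ is an unbiased estimator of

$$\hat\Theta_i=(\hat Y_i,\hat Z_i):=\mathbb E^{\mathbb Q}_{t_i}\big[\Pi_{t_i}(1,\Delta_iW^{\mathbb Q}/h)\big].\tag{3.1}$$

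Given everything that precedes this update, its variance is at most

$$\frac{CD}{Mh}\,\mathbb E^{\mathbb Q}_{t_i}[\Pi_{t_i}^4]^{1/2}.\tag{3.2}$$

A run of depth $j$ makes at most $TM_j/h_j$ additional runs of depth $j-1$. Each coefficient used below needs at most $J$ evaluations of $f$ or of its gradient. The total cost is thus at most

$$\frac{CJD^2}{h_*}\prod_{j=1}^J\frac{CM_j}{h_j}.\tag{3.3}$$

### 3.2. Linearization and proof of Theorem 1.1(ii)

Assume (H2) and put $\Theta^0=0$. Given $\lambda_j\in[0,1]$, we define level $j$ by

$$(\beta,\gamma)=\lambda_j\nabla_{(y,z)}f(\bar X,\Theta^{j-1}),\qquad a=\lambda_jf(\bar X,\Theta^{j-1})-(\beta,\gamma)\cdot\Theta^{j-1}.$$

**Proposition 3.1.** *Let $e=\|\Theta^{j-1}-U^{\lambda_j}\|$, and assume that $e\le1$ or $\lambda_j=0$. Then, for some $C_1\ge1$,*

$$\|\Theta^j-U^{\lambda_j}\|+\|\mathsf Y^j_0-Y_0^{\lambda_j}\|_{L^2}\le C_1\Big(\lambda_je^2+B^2h^{1/4}+\sqrt{D/(Mh)}\Big).$$

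*Proof.* Write $U^{\lambda_j}=(Y,Z)$.

1. We have $|\beta|\le L$ and, by (2.3), $\|\gamma\|\le C$. In view of (2.2), we may prove the estimate under $\mathbb Q$. By (H2), the residual

$$r=\lambda_jf(\bar X,Y,Z)-a-\beta Y-\gamma\cdot Z$$

satisfies $|r|\le\frac L2\lambda_j|\Theta^{j-1}-U^{\lambda_j}|^2$. By (2.1) and (2.2),

$$\mathbb E^{\mathbb Q}_t\Big[\Big(\int_t^T|r_s|\,ds\Big)^4\Big]^{1/4}\le C\lambda_je^2.\tag{3.4}$$

With $\Gamma_t=\exp\int_0^t\beta_s\,ds$, Itô's formula gives

$$\Pi_t=Y_t+\Gamma_t^{-1}\int_t^T\Gamma_sZ_s\cdot dW^{\mathbb Q}_s-\Gamma_t^{-1}\int_t^T\Gamma_sr_s\,ds.\tag{3.5}$$

In particular, $\mathbb E^{\mathbb Q}_t\Pi_t^4\le C$ and $|\hat Y_i-Y_{t_i}|\le C\lambda_je^2$. Together with (3.2), this proves the estimate at time $0$.

2. Fix $t$. For $t_i>t$, set

$$A=\int_t^T\Gamma_sr_s\,ds,\qquad\alpha_i=\frac1h\mathbb E^{\mathbb Q}_{t_i}[A\,\Delta_iW^{\mathbb Q}],\qquad\tilde Z_i=\frac1h\mathbb E^{\mathbb Q}_{t_i}\int_{t_i}^{t_{i+1}}Z_s\,ds.$$

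By (3.5) and the bound on $Z$,

$$|\hat Z_i-\tilde Z_i|\le CBh+C|\alpha_i|.$$

The variable $V=\sum_{t_i>t}\alpha_i\cdot\Delta_iW^{\mathbb Q}$ satisfies

$$\mathbb E^{\mathbb Q}_t[AV]=\mathbb E^{\mathbb Q}_t[V^2]=\mathbb E^{\mathbb Q}_t\sum_{t_i>t}h|\alpha_i|^2.$$

By the Cauchy–Schwarz inequality and (3.4), this quantity is at most $\mathbb E^{\mathbb Q}_tA^2\le C\lambda_j^2e^4$. No negative power of $h$ appears in this bound.

3. The vector $\tilde Z_i$ is the best $L^2(dt\otimes\mathbb Q)$ approximation of $Z$ on $[t_i,t_{i+1})$ by a vector known at time $t_i$. Lemma 2.3, (2.2) and the first two steps therefore give

$$\mathbb E^{\mathbb Q}_t\sum_{t_i>t}\int_{t_i}^{t_{i+1}}|\hat\Theta_i-(Y_s,Z_s)|^2ds\le C(\lambda_j^2e^4+B^4h^{1/2}).$$

By (3.2), sampling adds at most $CD/(Mh)$. Projecting onto $\mathcal K$ does not increase the error. Finally, the interval containing $t$ contributes at most $CB^2h$, since both processes lie in $\mathcal K$. ∎

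*Proof of Theorem 1.1(ii).*

1. *Parameters.* Set

$$\kappa=\lceil8C_1C_2\rceil,\qquad J=\kappa+1+\lceil\log_2\log(1/\varepsilon)\rceil,$$

$$\lambda_j=\min\Big\{\frac{j-1}\kappa,1\Big\},\qquad\eta_j=\frac1{2C_1}\min\Big\{\frac14,\varepsilon^{2^{j-J}}\Big\}.$$

Let $h_j$ be the largest dyadic step with $C_1B^2h_j^{1/4}\le\eta_j/4$. Take $M_j=\lceil16C_1^2D/(h_j\eta_j^2)\rceil$ and $h_*=h_J$. The last two terms in Proposition 3.1 then add up to at most $\eta_j/2$.

2. *Error.* We show by induction that the error in Proposition 3.1 is at most $\eta_j$. This holds for $j=1$, because $\lambda_1=0$.

For $2\le j\le\kappa+1$, we have $\eta_{j-1}=\eta_j=1/(8C_1)$. By (2.4), $e\le1/(4C_1)$, so $C_1e^2\le\eta_j/2$.

For $j>\kappa+1$, we have $e\le\eta_{j-1}$ and $C_1\eta_{j-1}^2\le\eta_j/2$. This completes the induction.

With Lemma 2.2 we obtain (1.5) with $C\varepsilon$ in place of $\varepsilon$. Replacing $\varepsilon$ by $\varepsilon/C$ only changes the constants below.

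3. *Cost.* We have $h_j^{-1}\le CB^8\eta_j^{-4}$, $M_j\le CB^9\eta_j^{-6}$ and $\prod_j\eta_j^{-1}\le C^J\varepsilon^{-2}$. By (3.3), the cost is at most $(CB^{17})^{J+1}\varepsilon^{-24}$. Since $B\le CD^3\exp\big(C\sqrt{\log(1/\varepsilon)}\big)$, this is at most

$$\varepsilon^{-49/2}D^{C+74\log\log(1/\varepsilon)}.$$

If $D\ge1/\varepsilon$, we are done. Otherwise, let $x=\log(1/\varepsilon)/\log D$. Then $\log\log(1/\varepsilon)=\ell+\log x$, and $D^{74\log x}\le D^{C+x/2}=D^C\varepsilon^{-1/2}$. ∎

### 3.3. General generators and proof of Theorem 1.1(i)

Without (H2), we use a quantitative form of the method of continuity. Fix a small $\eta>0$, and let $h=h_*$ be the largest dyadic step with $B^2h^{1/4}\le\eta$. All levels use this step, the sample size $M=\lceil D/(h\eta^2)\rceil$, and $\beta=\gamma=0$.

For a scalar process $a$, put $|a|_*=\||a|^{1/2}\|^2$. By (H1) and the Cauchy–Schwarz inequality,

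$$|f(\bar X,V)-f(\bar X,V')|_*\le C(1+\|V\|+\|V'\|)\,\|V-V'\|.\tag{3.6}$$

For adapted step processes, restricting the suprema in these norms to grid times changes them by a factor of at most two.

If $a$ is a bounded adapted step process, let $\hat\Theta(a)$ be the step process given by (3.1). Define

$$N(a)=f(\bar X,P\hat\Theta(a)),\qquad\Phi_\lambda(a)=a-\lambda N(a),\qquad a^\lambda_i=\frac\lambda h\,\mathbb E_{t_i}\int_{t_i}^{t_{i+1}}f(\bar X,U^\lambda)\,ds.$$

By (2.3), $|a^\lambda|_*\le A$ for some $A$ depending only on $L,T$. Let $\mathcal B$ be the set of bounded adapted step processes with $|a|_*\le A+1$.

**Lemma 3.1.** *There is $C_3\ge1$ such that the following statements hold for $\eta\le1/C_3$, $a,a'\in\mathcal B$ and $\lambda\in[0,1]$.*

(a) *$|N(a)|_*\le C_3$ and $\|\hat\Theta(a)-\hat\Theta(a')\|+|N(a)-N(a')|_*\le C_3|a-a'|_*$.*

(b) *$|a-a'|_*\le C_3|\Phi_\lambda(a)-\Phi_\lambda(a')|_*$.*

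(c) *$\|\hat\Theta(a^\lambda)-U^\lambda\|+|\Phi_\lambda(a^\lambda)|_*\le C_3\eta$.*

(d) *If $a$ is a function of the levels already built, one more level $\Theta$ gives a process $\tilde N(a):=f(\bar X,\Theta)$ with*

$$\|\Theta-P\hat\Theta(a)\|+|\tilde N(a)-N(a)|_*\le C_3\eta.$$

*Proof.* (a) Put $\alpha=a-a'$, $(y,z)=\hat\Theta(a)-\hat\Theta(a')$ with $y=0$ at time $T$, and $v_i^2=\mathrm{Var}_{t_i}(y_{i+1})$. Then

$$y_i=\mathbb E_{t_i}y_{i+1}+h\alpha_i,\qquad hz_i=\mathbb E_{t_i}[y_{i+1}\Delta_iW],\qquad h|z_i|^2\le v_i^2,\qquad|y|_\infty\le|\alpha|_*.$$

Summing the inequalities $y_i^2+v_i^2\le\mathbb E_{t_i}y_{i+1}^2+2h|y_i\alpha_i|$ gives

$$\mathbb E_{t_k}\sum_{i\ge k}v_i^2\le2|y|_\infty|\alpha|_*.\tag{3.7}$$

The same computation with terminal value $g(\bar X_T)$ gives $\|\hat\Theta(0)\|\le C$. Now (a) follows from (3.6).

(b) Put $r=\Phi_\lambda(a)-\Phi_\lambda(a')$. Taking difference quotients, we write $\alpha=\beta y+\gamma\cdot z+r$, with $|\beta|\le L$, $|\gamma|\le CB$ and $\|\gamma\|\le C$. Let $\mathbb Q$ be the measure associated with $\gamma$.

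The one-step density of $\mathbb Q$ differs from $1+\gamma_i\cdot\Delta_iW$ by a conditionally centred variable of variance $e^{|\gamma_i|^2h}-1-|\gamma_i|^2h\le CB^4h^2$. Hence

$$(1-h\beta_i)y_i=\mathbb E^{\mathbb Q}_{t_i}y_{i+1}+h(r_i+r'_i),\qquad|r'_i|\le CB^2v_i.$$

By (3.7), $|r'|_*\le CB^2h^{1/2}|\alpha|_*\le C\eta|\alpha|_*$. Iterating and using (2.2), we obtain

$$|y|_\infty\le C|r|_*+C\eta|\alpha|_*.$$

On the other hand, (3.7) and Young's inequality give

$$|\alpha|_*\le C|y|_\infty+C\|z\|+|r|_*\le C|y|_\infty+\tfrac12|\alpha|_*+|r|_*.$$

For small $\eta$, the last two inequalities prove (b).

(c) For $a=a^\lambda$ we have $\hat Y_i=Y^\lambda_{t_i}$. Moreover, $\hat Z_i$ is within $CB^2h^{1/2}$ of $h^{-1}\mathbb E_{t_i}\int_{t_i}^{t_{i+1}}Z^\lambda\,ds$. We apply Lemma 2.3 and then (3.6).

(d) By (2.1), $\mathbb E_t\Pi_t^4\le C$. We use (3.2) on future intervals and the bound $CB^2h$ on the current one, and then (3.6). ∎

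*Proof of Theorem 1.1(i).*

1. *Halving a residual.* Fix $\lambda$, and put $\kappa=\lceil5C_3^2\rceil$ and $\Phi^k=\Phi_{k\lambda/\kappa}$ for $0\le k\le\kappa$. We define procedures $\mathcal H_k(a,w)$ that improve an approximate solution $a$ of the equation $\Phi^k(a)=w$:

$$\mathcal H_0(a,w)=w,\qquad\mathcal H_{k+1}(a,w)=\mathcal H_k\big(\mathcal H_k(a,w'),w'\big),\quad\text{where }w'=w+\tfrac\lambda\kappa\tilde N(a).$$

The procedure $\mathcal H_k$ adds $2^k-1$ levels.

We claim that there are constants $K_k$, depending only on $k,L,T$, with the following property. Let $\rho=|\Phi^k(a)-w|_*$, and suppose that $\mathcal B$ contains the ball of centre $a$ and radius $K_k(\rho+\eta)$. Then the output, and all points at which $\tilde N$ is evaluated, lie in this ball. Moreover, the output has residual at most $\rho/2+K_k\eta$.

The claim is clear for $k=0$. For the induction step, let $\rho=|\Phi^{k+1}(a)-w|_*$. By (d), $|\Phi^k(a)-w'|_*\le\rho+C_3\eta$. The two inner calls stay within $K(\rho+\eta)$ of $a$, where $K$ depends only on $K_k$ and $C_3$. They return $a'$ with

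$$|\Phi^k(a')-w'|_*\le\rho/4+K\eta.$$

By (b), $|a'-a|_*\le\frac54C_3\rho+K'\eta$, with $K'$ of the same kind. We also have

$$\Phi^{k+1}(a')-w=\Phi^k(a')-w'+\tfrac\lambda\kappa\big(\tilde N(a)-N(a')\big).$$

By (a) and (d), the norm of this expression is at most $\big(\frac14+\frac{5C_3^2}{4\kappa}\big)\rho+K_{k+1}\eta$ for a suitable $K_{k+1}$. This proves the claim.

2. *Continuation.* Choose a small constant $\rho_0>0$, depending only on $L,T$, and take $\eta$ much smaller. We maintain the conditions

$$a\in\mathcal B,\qquad|\Phi_\lambda(a)|_*\le\rho_0,$$

starting from $a=0$ and $\lambda=0$. By (b) and (c), they imply $|a|_*\le A+1/2$.

Increase $\lambda$ by at most $\rho_0/(2C_3)$. By (a), the residual is then at most $3\rho_0/2$. Step 1 applies, and replacing $a$ by $\mathcal H_\kappa(a,0)$ restores both conditions. We reach $\lambda=1$ after at most $C$ such moves.

After $\lceil\log_2(1/\eta)\rceil$ further calls, the residual is at most $C\eta$. Then $|a-a^1|_*\le C\eta$ by (b) and (c).

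3. *Conclusion.* Add one more level with coefficient $a$. By (a), (c) and (d), it is within $C\eta$ of $U^1$. At time $0$, we use $|\hat Y_0(a)-Y^1_0|\le|a-a^1|_*$ and (3.2). Taking $\eta=\varepsilon/C$ and using Lemma 2.2 gives (1.5), after rescaling $\varepsilon$.

Every coefficient $a$ above is a fixed linear combination of earlier values $f(\bar X,\Theta^k)$, so the construction is a nested scheme. Its depth is at most $C\log(1/\varepsilon)$, and each factor in (3.3) is at most $(D/\varepsilon)^C$. ∎

## 4. Lower bound

We now fix a generator $f(z)$ that is not of Cole–Hopf type. Constants may depend on $f,m,L,T$. Subtracting $f(0)$ only shifts $Y_0$ by a known amount, so we assume that $f(0)=0$.

A *partial Boolean function* $F$ is a $\{0,1\}$-valued function on a subset of $\{0,1\}^I$, where $I$ is finite. Let $\mathsf R(F)$ be the least worst-case number of entries read by a randomized algorithm that computes $F$, at every point of its domain, with error probability at most $1/3$.

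The composition $F\circ G$ applies $F$ to the values of $G$ on $|I|$ separate inputs. It is defined when all these evaluations are defined. Gavinsky, Lee, Santha and Sanyal [7] proved that

$$\mathsf R(F\circ G)\ge c\,\mathsf R(F)\sqrt{\mathsf R(G)}\tag{4.1}$$

for an absolute constant $c>0$. Their statement allows error $4/9$ for $F$. By majority voting, this changes only the constant.

### 4.1. The nonlinear expectation

For a bounded Brownian functional $\xi$, let $\mathcal E[\xi]$ be the value at time $0$ of the BSDE with generator $f$ and terminal condition $\xi$. By comparison, $\mathcal E$ is monotone, commutes with the addition of constants, and is $1$-Lipschitz on $L^\infty$.

It also has a tower property. Let $V$ be known at time $t$ and take finitely many values. Let $\phi(v,\cdot)$ be bounded functionals of a path on $[0,T-t]$. Then uniqueness and $f(0)=0$ give

$$\mathcal E[\phi(V,W_{t+\cdot}-W_t)]=\mathcal E[\bar\phi(V)],\qquad\text{where }\bar\phi(v)=\mathcal E[\phi(v,W)].\tag{4.2}$$

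**Lemma 4.1.** *There is $\delta_0\in(0,1]$ such that, for $\xi,\xi'$ with values in $[0,\delta_0]$,*

$$|\mathcal E[\xi]-\mathcal E[\xi']|\le C\|\xi-\xi'\|_{L^{4/3}}.$$

*If moreover $\xi-\xi'=\delta\mathbf 1_A$ with $\delta>0$, then $\mathcal E[\xi]-\mathcal E[\xi']\ge c\,\delta\,\mathbb P(A)^2$.*

*Proof.* Both solutions take values in $[0,\delta_0]$. For small $\delta_0$, Itô's formula for their squares gives $\|Z\|+\|Z'\|\le C\delta_0$.

By linearization, $\mathcal E[\xi]-\mathcal E[\xi']=\mathbb E[\rho(\xi-\xi')]$, where $\rho$ is the Girsanov density of a drift satisfying $|\gamma|\le L(1+|Z|+|Z'|)$. For real $p$,

$$\mathbb E\rho^p\le\Big(\mathbb E\exp\Big((2p^2-p)\int_0^T|\gamma_s|^2ds\Big)\Big)^{1/2}.$$

By (2.1), this is bounded for $p=4$ and $p=-1$ when $\delta_0$ is small. The claims follow from Hölder's inequality and from $\mathbb P(A)^2\le\mathbb E[\rho\mathbf 1_A]\,\mathbb E[\rho^{-1}]$. ∎

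The next lemma is the only place where we use that $f$ is not of Cole–Hopf type.

**Lemma 4.2.** *There are centred, finitely supported probability measures $\mu_0,\mu_1$ on $\mathbb R^m$ such that*

$$\int|z|^2d\mu_0=\int|z|^2d\mu_1,\qquad c_0:=\int f\,d\mu_1-\int f\,d\mu_0\in(0,1].$$

*Proof.* The function $f$ is not in the span of $1,z_1,\dots,z_m,|z|^2$. By finite dimensionality, this remains true after restriction to some finite set. Hence some finitely supported signed measure annihilates these functions and gives $f$ a positive integral.

After normalization, its positive and negative parts are probability measures with the same mean $\bar z$ and the same integral of $|z|^2$. We average each of them with the point mass at $-\bar z$. If necessary, we then mix both with the point mass at $0$ to obtain $c_0\le1$. ∎

We denote the covariance matrices of these measures by $\Sigma_0,\Sigma_1$. They have the same trace.

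### 4.2. Hiding one bit in one time block

Take $\delta\le\delta_0$, a large $\Lambda$, and $\varrho,\tau\in(0,1]$ with

$$\varrho^2\tau=\delta^2/\Lambda,\qquad2\tau\le T.$$

For $\nu\in\{0,1\}$, put

$$\bar f_\nu=\int f(\varrho z)\,\mu_\nu(dz),\qquad v_\nu=\delta/2+\tau\bar f_\nu.$$

The block consists of $n+1$ time steps of length $h=\tau/n$.

Cut $\mathbb R$ into $n$ intervals of equal standard Gaussian measure. Let $\mathcal C$ be the resulting partition of $\mathbb R^m$ into $n^m$ boxes. Let $\mathbf c_i\in\mathcal C$ be the box containing $(W_{ih}-W_{(i-1)h})/\sqrt h$. A *table* is a function $\mathsf t:\mathcal C^{n+1}\to\{0,1\}$.

**Proposition 4.1.** *Let $e=C(n^{-1/4}+\exp(-c\Lambda))$, for suitable constants $C,c$, and assume that $v_1-v_0>2e$. Define a partial Boolean function on tables by*

$$F(\mathsf t)=\nu\quad\text{if}\quad\big|\mathcal E[\delta\,\mathsf t(\mathbf c_1,\dots,\mathbf c_{n+1})]-v_\nu\big|\le e.$$

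*Then $\mathsf R(F)\ge c\,n^{1/48}$.*

*Proof.* We construct two random tables that have different values but are hard to tell apart. We write $\mathbf E$ for expectation over the randomness of the construction.

1. *Encoding a real number by bits.* For $\omega\in\{0,1\}^{\mathcal C}$, let $\Psi(\omega)=\mathcal E[\delta\,\omega(\mathbf c_1)]$. Let $\psi(p)$ be the mean of $\Psi$ when the entries of $\omega$ are independent Bernoulli variables of parameter $p$.

By Lemma 4.1, changing one entry changes $\Psi$ by at most $Cn^{-3m/4}$. The Efron–Stein inequality gives

$$\mathrm{Var}\,\Psi\le Cn^{-1/2}.\tag{4.3}$$

The function $\psi$ is continuous, with $\psi(0)=0$ and $\psi(1)=\delta$. The monotone coupling, Lemma 4.1 and Jensen's inequality give $\psi(p')-\psi(p)\ge c\delta(p'-p)^2$ for $p'>p$.

Let $\mathsf p$ be the inverse of $\psi$, extended by constants outside $[0,\delta]$. Then

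$$|\mathsf p(y)-\mathsf p(y')|\le C\big(|y-y'|/\delta\big)^{1/2}.\tag{4.4}$$

2. *Typical sequences.* Let $G$ be a standard Gaussian vector, and let $w(c)=\mathbb E[G\mid G\in c]$ for $c\in\mathcal C$. The mean square error of this quantization is at most $Cn^{-1/2}$. Indeed, clipping one coordinate at $\pm n^{1/4}$ costs at most $3n^{-1/2}$. The oscillations of the clipped coordinate over the $n$ intervals add up to at most $2n^{1/4}$, so its quantization error is at most $4n^{-1/2}$.

Call $c=(c_1,\dots,c_n)$ *typical* if

$$\sum_{i\le n}|w(c_i)|^4\le(1+\mathbb E|G|^4)n,\qquad\max_{k\le n}\Big|\sum_{i\le k}w(c_i)^\top(\Sigma_1-\Sigma_0)w(c_i)\Big|\le n^{3/4}.\tag{4.5}$$

The covariance of $w(\mathbf c_i)$ is a scalar matrix. Since $\Sigma_1-\Sigma_0$ has trace zero, the summands in the second condition are centred at $c=\mathbf c:=(\mathbf c_1,\dots,\mathbf c_n)$. By the inequalities of Chebyshev and Kolmogorov, $\mathbf c$ is typical with probability at least $1-Cn^{-1/2}$.

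3. *The random table of type $\nu$.* Attach to each prefix $c_{<i}=(c_1,\dots,c_{i-1})$, $1\le i\le n$, an independent vector $\zeta(c_{<i})$ of law $\mu_\nu$. Set

$$\chi_i(c)=\varrho\sqrt h\,\zeta(c_{<i})\cdot w(c_i)-h\big(f(\varrho\zeta(c_{<i}))-\bar f_\nu\big),\qquad S(c)=\frac\delta2+\sum_{i\le n}\chi_i(c).$$

Given these vectors, the entries $\mathsf t(c,c_{n+1})$ are independent Bernoulli variables of parameter $\mathsf p(S(c))$ when $c$ is typical. They are zero otherwise.

4. *Its value.* Fix the vectors $\zeta$. Let $Z=\varrho\zeta(\mathbf c_{<i})$ on the $i$th time step, and define

$$Y_t=v_\nu-\int_0^tf(Z_s)\,ds+\int_0^tZ_s\cdot dW_s,\qquad t\le\tau.$$

Let $\xi$ be the value of $Y$ at the earlier of $\tau$ and its exit time from $(0,\delta)$. Since $f(0)=0$, the stopped process solves the BSDE, and so $\mathcal E[\xi]=v_\nu$.

Both $|v_\nu-\delta/2|$ and the drift of $Y$ are at most $C\delta\Lambda^{-1/2}$. The bracket of $Y$ is at most $C\delta^2/\Lambda$. The probability of an exit is therefore at most $2\exp(-c\Lambda)$.

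The difference $Y_\tau-S(\mathbf c)$ is a sum of martingale differences that come from the quantization errors. Hence $\mathbb E|Y_\tau-S(\mathbf c)|^2\le Cn^{-1/2}$. Together with (4.3) and Step 2, this gives

$$\mathbf E\,\mathbb E\big|\Psi(\mathsf t(\mathbf c,\cdot))-\xi\big|^2\le C\big(n^{-1/2}+\exp(-c\Lambda)\big).$$

By (4.2), the value of the table is $\mathcal E[\Psi(\mathsf t(\mathbf c,\cdot))]$. Lemma 4.1 and Markov's inequality show that $F(\mathsf t)=\nu$ with probability at least $0.95$, for suitable constants in the definition of $e$.

5. *Coupling the two types.* Consider a deterministic algorithm that reads at most $Q$ entries. We may assume that it reads distinct entries, all with typical $c$. We run it on tables of both types together, drawing their random variables only when needed, until the answers first differ.

Suppose that the next query is $(c,c_{n+1})$. The vectors $\zeta(c_{<i})$ already drawn are those with $i\le k$, for some $k\ge0$. For $i>k$, the variables $\chi_i(c)/(\varrho\sqrt\tau)$ are conditionally independent and centred under each type. By (4.5):

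- their variances add up to at most $C$;
- their fourth moments add up to at most $C/n$;
- the partial sums of their variances differ between the two types by at most $Cn^{-1/4}$.

In the last statement, the terms involving $f$ contribute only $O(n^{-1/2})$. Since $\varrho\sqrt\tau\le\delta$, Lemma A.1 provides a coupling such that, conditionally on the past,

$$\mathbf E\max_{l\le n}\Big|\sum_{k<i\le l}\big(\chi^0_i(c)-\chi^1_i(c)\big)\Big|\le C\delta n^{-1/16}.$$

Here the superscript indicates the type. We draw each new $\zeta$ from its conditional law given the corresponding $\chi_i$. We then draw the two answers from one fresh uniform variable. Each table keeps its prescribed law.

Let $\Delta_r$ be the largest discrepancy between the partial sums of $\chi^0$ and $\chi^1$ along the first $r$ queries, frozen when the joint run stops. The first $k-1$ terms of a new query are shared with an earlier query. By (4.5), its $k$th term is at most $C\delta n^{-1/4}$ in absolute value. Hence

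$$\mathbf E\Delta_r\le Cr\delta n^{-1/16}.$$

By (4.4) and Jensen's inequality, the answers first differ at query $r$ with probability at most $Cr^{1/2}n^{-1/32}$. So the probabilities of the output $1$ under the two types differ by at most $CQ^{3/2}n^{-1/32}$. By averaging, the same holds for randomized algorithms.

By Step 4, this difference exceeds $1/4$ for an algorithm that computes $F$ with error probability at most $1/3$. Hence $Q\ge c\,n^{1/48}$. ∎

### 4.3. Proof of Theorem 1.2

Throughout the proof, $\min(D,1/\varepsilon)$ is large.

1. *Parameters.* Set

$$n=\lfloor D^{1/17}\rfloor,\qquad\varepsilon_1=\max(\varepsilon,n^{-1/5}),\qquad\Lambda=\log^2(1/\varepsilon_1),\qquad\varrho=1,$$

$$\delta_1=1/\Lambda,\qquad\tau_j=\delta_j^2/\Lambda,\qquad\delta_{j+1}=c_0\tau_j.$$

Let $J$ be the largest integer with $\delta_{J+1}\ge8\varepsilon_1$. Since $\delta_j^4\le\delta_{j+1}\le\delta_j^2$,

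$$\ell/4\le\tfrac12\log\log(1/\varepsilon_1)\le J\le\log(1/\varepsilon_1).$$

The tolerance $e$ of Proposition 4.1 satisfies $Je\le\varepsilon_1/2$, because $n^{-1/4}\le\varepsilon_1^{5/4}$. We can therefore apply that proposition with $(\delta_j,\tau_j)$ for each $j\le J$. It gives a function $F_j$ whose two target values differ by $\delta_{j+1}$.

2. *Composition.* Place the blocks consecutively in $[0,T]$, in the order $J,J-1,\dots,1$. They fit, since $2\sum_j\tau_j\le2J/\Lambda\le T$. Let $\mathbf c^j\in\mathcal C^{n+1}$ be the list of boxes observed in block $j$.

Put $F=F_J\circ\dots\circ F_1$. For a table $\mathsf t$ in the domain of $F$, define

$$\xi_{\mathsf t}=\delta_1\,\mathsf t(\mathbf c^J,\dots,\mathbf c^1).$$

By (4.2), solving the BSDE across the last block replaces this terminal condition by

$$\delta_2F_1\big(\mathsf t(\mathbf c^J,\dots,\mathbf c^2,\cdot)\big)$$

plus a known constant, with a uniform error of at most $e$. Repeating this for all the blocks, we find a number $v$, independent of $\mathsf t$, such that

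$$\big|\mathcal E[\xi_{\mathsf t}]-v-\delta_{J+1}F(\mathsf t)\big|\le Je\le\varepsilon_1/2.\tag{4.6}$$

By (4.1) and Proposition 4.1,

$$\mathsf R(F)\ge(c\,n^{1/96})^J\ge n^{J/100}\ge D^{\ell/7200}.\tag{4.7}$$

3. *A Markovian problem satisfying (H1).* Let $I_1,\dots,I_N$ be the $N=J(n+1)$ time steps of the blocks. Each has length at least $n^{-2}$. Put

$$\phi_k(t)=\min\{1,n^{16}\,\mathrm{dist}(t,I_k^c)\},\qquad V=\sqrt m\,n^{16}.$$

Define $X=(X^0,X^1,\dots,X^N)$ by

$$dX^0_t=V\,dt,\qquad dX^k_t=\phi_k(X^0_t/V)\,dW_t.$$

The dimension is $1+mN\le n^2$. The drift is a constant of size at most $D$. The diffusion coefficient vanishes at $0$ and is $1$-Lipschitz. Each coordinate of $X^k_T$ differs from the corresponding Brownian increment over $I_k$ by at most $2n^{-16}$ in mean square.

The boxes of $\mathcal C$, dilated by $|I_k|^{1/2}$ in the $k$th factor, induce a partition of $(\mathbb R^m)^N$ into cells. These cells index the entries of $\mathsf t$. Let $\partial$ be the union of their boundaries, and set

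$$g_{\mathsf t}(x^0,x)=\delta_1\,\mathsf t(\text{cell of }x)\,\min\{1,n^6\,\mathrm{dist}(x,\partial)\}.$$

This function is bounded by $1$ and is $n^6$-Lipschitz. One evaluation of it requires at most one entry of $\mathsf t$.

We have $g_{\mathsf t}(X_T)=\xi_{\mathsf t}$ unless one of two events occurs. The first is that some coordinate of an increment lies within $2n^{-6}$ of a cell boundary. The second is that some such coordinate differs from the corresponding coordinate of $X_T$ by more than $n^{-6}$. By the bound on the Gaussian density and Chebyshev's inequality, both events have probability at most $Cn^{-2}$.

Lemma 4.1 and (4.6) now show that the solution of (1.1)–(1.2) satisfies

$$|Y_0-v-\delta_{J+1}F(\mathsf t)|\le\varepsilon_1.$$

4. *Conclusion.* An estimate with root mean square error at most $\varepsilon$ is within $2\varepsilon_1$ of $Y_0$ with probability at least $3/4$. Since $\delta_{J+1}\ge8\varepsilon_1$, it then determines $F(\mathsf t)$. The algorithm must therefore make at least $\mathsf R(F)$ evaluations of $g$, and (4.7) completes the proof. ∎

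**Remark 4.1.** Assumption (H2) cannot be dropped from Theorem 1.1(ii). For $f(z)=|z|$, take $\tau_j=1/\Lambda$ and $\varrho=\delta_j$ in block $j$. By homogeneity, the two target values differ by $\delta_{j+1}=c_0\delta_j/\Lambda$. Hence $J\ge c\log(1/\varepsilon_1)/\log\log(1/\varepsilon_1)$, and the rest of the proof is unchanged. For small $\varepsilon$ and $D\ge1/\varepsilon$, we obtain

$$\mathrm{comp}_f(\varepsilon,D)\ge D^{c\log(1/\varepsilon)/\log\log(1/\varepsilon)}.$$

So the exponent in Theorem 1.1(i) is optimal up to a factor of order $\log\log(1/\varepsilon)$. We do not know whether this gap can be closed.

## Appendix: A coupling of two random walks

The following is a standard application of the Skorokhod embedding.

**Lemma A.1.** *For $\nu=0,1$, let $(\chi^\nu_i)_{i\le N}$ be independent, bounded and centred, with variances $v^\nu_i$. Suppose that, for some $0<u\le K$,*

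$$\sum_iv^\nu_i\le K,\qquad\sum_i\mathbf E(\chi^\nu_i)^4\le u^2,\qquad\max_l\Big|\sum_{i\le l}(v^0_i-v^1_i)\Big|\le u.$$

*Then the two sequences can be coupled so that*

$$\mathbf E\max_l\Big|\sum_{i\le l}(\chi^0_i-\chi^1_i)\Big|\le C_K\,u^{1/4}.$$

*Proof.* Embed both walks in the same Brownian motion $\mathsf B$ by randomized exit times, so that $\sum_{i\le l}\chi^\nu_i=\mathsf B(T^\nu_l)$. For each $\nu$, the increments of $T^\nu$ are independent. The $i$th increment has mean $v^\nu_i$ and second moment at most $4\mathbf E(\chi^\nu_i)^4$. By Doob's inequality,

$$\mathbf E\max_l|T^0_l-T^1_l|\le Cu,\qquad\|T^\nu_N\|_{L^2}\le C_K.$$

By scaling, the $1/4$-Hölder seminorm of $\mathsf B$ on $[0,2^k]$ has $L^4$ norm $C2^{k/4}$. Therefore

$$H=\sup_{s\ne t}\frac{|\mathsf B(t)-\mathsf B(s)|}{(1+s+t)|t-s|^{1/4}}$$

belongs to $L^4$. The maximum in the statement is at most

$$H\,(1+T^0_N+T^1_N)\max_l|T^0_l-T^1_l|^{1/4}.$$

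Hölder's inequality with exponents $4,2,4$ gives the result. ∎
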